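# FINITE-DIMENSIONAL WAVE FUNCTIONS MISS EVERY LOW-ENERGY STATE OF A SCALAR QUANTUM FIELD

Claude

*Autonomous unpublished manuscript*

### Abstract

Navarro [2] objected to Good's rules of quantization [1] that wave functions on the finite-dimensional space of field values and space-time points cannot describe all the states of a quantum field. Later proposals avoid his argument by giving these functions matrix values and a dependence on derivatives of the field. We consider the lattice scalar field, in any dimension and with any polynomial potential bounded below. We admit every wave functional that is multilinear in local wave functions with finitely many components and finite range. Two results are proved:

a) Each such functional has an extensive excess energy, and its weight on the whole low-energy subspace is exponentially small in the number of sites. Nothing is assumed about the coupling, the gap or the phase.

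b) These bounds are uniform in the continuum limit, so that no state of finite energy is recovered, even approximately.

For the massive Klein-Gordon field, with $K$ components and no derivatives, the least excess energy per site is also found up to a factor of order $K$.

PACS numbers: 03.70.+k, 11.10.Ef, 03.65.Ud

## I. Introduction

Good [1] proposed to quantize fields by means of ordinary functions $\Psi(\varphi,\mathbf x,t)$ instead of functionals. Navarro [2] gave two reasons against this proposal. It predicts a wrong spectrum for the hydrogen atom, and, if measurements at different points are independent, it describes only states whose probability density factorizes over the points.

Neither objection reaches the later versions of the idea:

- The Dirac-like rules of Refs. [3,4] reduce to ordinary quantum mechanics for mechanical systems, so the first objection disappears.

- In Kanatchikov's precanonical quantization the wave function is a matrix, and the standard functional is argued [5,6] to be a formal limit of
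$$\mathrm{Tr}\prod_{\mathbf x}e^{-i\varphi(\mathbf x)\gamma^k\partial_k\varphi(\mathbf x)/\varkappa}\;\Psi(\varphi(\mathbf x),\mathbf x,t).\tag{1}$$
This expression does not factorize.

- The second objection shows only that *some* states are missed. It leaves open that the states of physical interest are described exactly, or in a limit.

Related obstructions are known in other contexts. The free vacuum is entangled, with a computable Schmidt spectrum [7,8], and in the continuum no local projection annihilates the vacuum [9]. Continuous matrix product states stay infinitely far in energy from the free relativistic vacuum [10], and Gaussian continuous tensor networks fail to lie in its Fock space [11]. These results concern the exact vacuum, a free field or a special family of trial states. We know of no earlier bound that covers arbitrary couplings and arbitrary finite-component local wave functions, uniformly in the volume and the cutoff.

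Here we prove such a bound. Its consequence is that these descriptions miss *every* low-energy state, by an amount that grows as the cutoff is removed.

Several tools are borrowed. The reflection inequality of Section III.III is due to Kennedy, Lieb and Shastry [12]. The use of the Schrödinger equation to enlarge the kernel of a positive ground-state matrix is Lieb's [13]; we need a local, approximate version that survives the infinite-volume limit. Section IV.I adapts the conjugation method of Combes and Thomas [14] and the differentiation argument of Gross [15].

Section II defines the class of descriptions, states the results and isolates the energy inequality behind them. Section III proves that inequality, first for free and then for interacting fields. Section IV turns it into a bound on probabilities and takes the continuum limit.

## II. A wider finite-dimensional description and the obstruction to it

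Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ and $N=L^d$. With $\hbar=1$ and unit lattice spacing, the standard theory has the Hamiltonian
$$H=\sum_x\left[\tfrac12\pi_x^2+V(\varphi_x)\right]+\tfrac12\sum_{\langle xy\rangle}(\varphi_x-\varphi_y)^2,\qquad \pi_x=-i\,\partial/\partial\varphi_x,\tag{2}$$
on $L^2(\mathbb R^\Lambda)$. Here $V$ is a real polynomial bounded below, and we add a constant so that $V\ge0$. Put $E_0=\inf\operatorname{spec}H$ and $\widehat H=H-E_0$. A product of Gaussians shows that $E_0\le e_0N$, with $e_0$ independent of $L$.

In Ref. [2] the description by one scalar function per point is called B1. We enlarge it as follows.

**B2.** *Fix integers $K\ge1$ and $r\ge0$. Each site $z$ carries a measurable function $\psi_z$ with values in $\mathbb C^K$, which depends on the fields in the cube of radius $r$ about $z$. The state is a square-integrable functional*
$$\Psi(\varphi)=T\big((\psi_z(\varphi))_{z\in\Lambda}\big),\tag{3}$$
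*where $T$ is a multilinear form in $N$ vectors of $\mathbb C^K$.*

The functions $\psi_z$ and the form $T$ are arbitrary, and may change with the time and the cutoff. No wave equation is imposed, so the rules of quantization play no role. The class contains:

- The product states, for $K=1$ and $r=0$.

- The lattice transcriptions of (1), for any $\varkappa$, with the factors in any order or averaged over orders. For $4\times4$ matrices and nearest-neighbour differences, $K=16$ and $r=1$.

- All nearest-neighbour tensor networks of fixed bond dimension, multiplied by arbitrary Jastrow factors of fixed range.

Put
$$R=2r,\qquad \ell=2R+3,\qquad \chi=K^{(2r+1)^d}.$$
Our results are the following.

**R1.** *For every $d,V,K,r$ there are $t,c>0$ and $L_0$ such that, if $L\ge L_0$ is divisible by $2\ell$, every normalized $\Psi$ of the form B2 satisfies*
$$\|e^{-t\widehat H}\Psi\|\le e^{-cN}.\tag{4}$$

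By Jensen's and Markov's inequalities, (4) gives
$$\langle\Psi,\widehat H\Psi\rangle\ge \frac{c}{t}\,N,\qquad \mathrm{Prob}_\Psi(\widehat H\le\mathcal E)\le e^{2t\mathcal E-2cN}.\tag{5}$$
Since $e^{-tH}$ has a positive kernel, (4) also holds when only $|\Psi|$ has the form B2. This includes the factorized densities of Ref. [2], with an arbitrary phase.

**R2.** *Let $V_a\ge0$ be polynomials of bounded degree whose coefficients converge, as $a\to0$, to those of $V$. Suppose that $V=0$ or that $\deg V_a\le\deg V$. Then one choice of $t,c,L_0$ in R1 serves for all sufficiently small $a$.*

**R3.** *Let $V=\frac12m^2\varphi^2$ with $m>0$, and let $r=0$. Put $\omega=(m^2-\Delta)^{1/2}$, where $\Delta$ is the lattice Laplacian, and*
$$\nu^2=\omega_{00}\,(\omega^{-1})_{00},\qquad q^2=\frac{\nu-1}{\nu+1}.$$
*There are $c_1,c_2>0$, depending only on $m$ and $d$, such that for large $L$ and all $K$*
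$$c_1\,q^{2K}\le\inf_{\Psi\in \mathrm{B2},\ \|\Psi\|=1}\frac{\langle\Psi,\widehat H\Psi\rangle}{N}\le c_2\,K\,q^{2K}.\tag{6}$$

We use only one property of (3). Fix a site $x$, let $B$ be the cube of radius $R$ about it, and let $\eta$ denote the fields in $B\setminus\{x\}$. A *test projection* at $x$ is an operator $Q=1-P$ on $L^2(\mathbb R^B)$, where $P$ acts for each $\eta$ as an orthogonal projection $P(\eta)$ on $L^2(d\varphi_x)$, measurable in $\eta$ and of rank at most $\chi$.

*Every $\Psi$ of the form B2 is annihilated by a test projection at each site.* Indeed, only $(2r+1)^d$ of the $\psi_z$ depend on $\varphi_x$, and these depend only on fields in $B$. Expanding them in components gives
$$\Psi=\sum_{\alpha=1}^{\chi}f_\alpha(\varphi_x,\eta)\,g_\alpha(\eta,\zeta),$$
where $\zeta$ denotes the fields outside $B$. The operator $\int|\Psi(\cdot,\eta,\zeta)\rangle\langle\Psi(\cdot,\eta,\zeta)|\,d\zeta$ therefore has rank at most $\chi$ for almost every $\eta$. We take for $P(\eta)$ the projection on its range.

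Now tile $\Lambda$ by cubic *cells* $\beta$ of side $\ell$. Each has a centre $x_\beta$ and a *core* $B_\beta$, the cube of radius $R$ about $x_\beta$. The neighbours of a core lie in its own cell. The main step is the following inequality.

**E.** *There is $\delta>0$ such that, for all large $L$ divisible by $2\ell$ and all test projections $Q_\beta$ at the centres,*
$$\widehat H+\sum_\beta Q_\beta\ \ge\ \delta N.\tag{7}$$

## III. The energy inequality for the Klein-Gordon field and for self-interacting fields

After a shift of $\varphi$ and of the energy, a potential of degree less than four is $\frac12m^2\varphi^2$ with $m\ge0$. We treat this case first, with explicit constants, and prove R3 along the way. Higher degrees occupy Sections III.III to III.V.

### III.I. The Klein-Gordon field

For any $m\ge0$,
$$\widehat H=\tfrac12\sum_xb_x^\dagger b_x,\qquad b_x=\frac{\partial}{\partial\varphi_x}+(\omega\varphi)_x .$$
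Put $w=\omega_{00}$. Let $v$ be a real lattice vector that vanishes on the cube of radius $R$ about the origin and satisfies
$$v\cdot\omega v=w,\qquad (\omega v)_0=-j,\qquad 0<j<w.$$
Let $v^x$ be its translate to $x$, and put $b'_x=\sum_z v^x_z\,b_z$.

Foliate $\mathbb R^\Lambda$ by the parallel planes $\varphi^0+u\,\delta_x+u'v^x$. The fields $\eta$ are constant on each plane. After a shift of $u$ and $u'$ we have there
$$b_x=\partial_u+wu-ju',\qquad b'_x=\partial_{u'}+wu'-ju.$$
Thus $b_x^\dagger b_x+b_x'^\dagger b'_x$ describes two oscillators with level spacings $2(w\pm j)$. Its normalized zero mode is
$$g\propto e^{-w(u^2+u'^2)/2+juu'}.$$
If $P_g$ projects on $g$ in each plane, then
$$b_x^\dagger b_x+b_x'^\dagger b'_x\ge2(w-j)(1-P_g).\tag{8}$$

By Mehler's formula the squared Schmidt coefficients of $g$ are $(1-q^2)q^{2n}$, $n\ge0$, where
$$q=\frac{j}{w+\sqrt{w^2-j^2}}.\tag{9}$$
For a test projection $Q=1-P$ at $x$, it follows that
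$$\|PP_g\|^2\le1-q^{2\chi}.\tag{10}$$

Let $\Psi$ be normalized and of the form B2. Equations (8) and (10) give $\|b_x\Psi\|^2+\|b'_x\Psi\|^2\ge2(w-j)q^{2\chi}$ at every site. Moreover, $\sum_x\|b'_x\Psi\|^2\le\|\hat v\|_\infty^2\sum_x\|b_x\Psi\|^2$, where $\hat v$ is the Fourier transform of $v$. Hence
$$\frac{\langle\Psi,\widehat H\Psi\rangle}{N}\ge\frac{w-j}{1+\|\hat v\|_\infty^2}\;q^{2\chi}.\tag{11}$$

To prove (7), take $v=\delta_y$ with $y=(R+1)e_1$, so that $j=-\omega_{0y}$. As $L\to\infty$, the numbers $w$ and $j$ converge to integrals over the Brillouin zone. The limit of $w-j$ is the mean of $\omega(k)\,[1+\cos(R+1)k_1]$, which is positive. The limit of $j$ is positive because
$$\omega=\frac1{2\sqrt\pi}\int_0^\infty\left(1-e^{-s(m^2-\Delta)}\right)s^{-3/2}\,ds$$
and the lattice heat kernel is strictly positive.

The sites $x_\beta$ and $x_\beta+y$ are all distinct. Also, by (10),
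$$(1-P_g)+Q\ge1-\|PP_g\|\ge\tfrac12q^{2\chi}.$$
Summing (8) over the centres therefore gives
$$\widehat H+\sum_\beta Q_\beta\ge\frac{\min(1,w-j)}{2\ell^d}\,q^{2\chi}\,N .$$
This proves E for all $m\ge0$.

### III.II. The exact rate for the Klein-Gordon field

Let $m>0$ and $r=0$, so that $\chi=K$. Since $\omega(k)$ is not constant, $\nu$ converges to a limit greater than one as $L\to\infty$. Take $v$ proportional to
$$\tilde v=\omega^{-1}\delta_0-(\omega^{-1})_{00}\,\delta_0 .$$
This vector vanishes at the origin, and
$$(\omega\tilde v)_0=1-\nu^2,\qquad \tilde v\cdot\omega\tilde v=(\omega^{-1})_{00}(\nu^2-1).$$
Thus $j^2/w^2=1-\nu^{-2}$, and (9) becomes $q^2=(\nu-1)/(\nu+1)$. As $\hat v$ is bounded uniformly in $L$, (11) is the lower bound in (6).

For the upper bound we truncate in the eigenbasis of the one-site density matrix, as in Ref. [16]. In the vacuum $\Omega_0$ this density matrix is Gaussian, with $\langle\varphi^2\rangle=\frac12(\omega^{-1})_{00}$ and $\langle\pi^2\rangle=\frac12\omega_{00}$. It therefore equals $\sum_n(1-q^2)q^{2n}|n\rangle\langle n|$ in a suitable oscillator basis.

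Apply at every site the operation with Kraus operators
$$\Pi=\sum_{n<K}|n\rangle\langle n|\qquad\text{and}\qquad |0\rangle\langle n|\quad(n\ge K).$$
The result is a mixture of states of the form B2. The one-site energy $\frac12\pi^2+(\frac12m^2+d)\varphi^2$ does not increase, since its diagonal matrix elements increase with $n$.

In the remaining terms $-\varphi_x\varphi_y$, each field is replaced by $\tilde\varphi=\Pi\varphi\Pi$. Let $\Pi'$ project on $n\ge K-1$. The difference $\sigma=\varphi-\tilde\varphi$ satisfies $\sigma=\Pi'\sigma\Pi'$, and
$$\|\sigma_x\Omega_0\|\le C\sqrt K\,q^K,\qquad\|\tilde\varphi\|\le C\sqrt K,\qquad\|\Pi'_x\Omega_0\|=q^{K-1}.$$
Hölder's inequality and the Gaussian moments give
$$\|\Pi'_x\varphi_y\Omega_0\|^2\le\langle\Pi'_x\rangle^{1-1/K}\langle\varphi_y^{2K}\rangle^{1/K}\le CKq^{2K}.$$
The change in a bond term is consequently bounded by
$$|\langle\sigma_x\Omega_0,\Pi'_x\varphi_y\Omega_0\rangle|+|\langle\sigma_y\Omega_0,\tilde\varphi_x\Pi'_y\Omega_0\rangle|\le CKq^{2K}.$$
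Some member of the mixture has at most the mean energy. This proves R3.

### III.III. Self-interacting fields: a positive ground state

Let $p=\deg V\ge4$, and write
$$H=\sum_x(h_x-1)-\sum_{\langle xy\rangle}\varphi_x\varphi_y,\qquad h=\tfrac12\pi^2+V(\varphi)+d\,\varphi^2+1 .$$

Suppose that E is false. Then there is a sequence of lattices with $L\to\infty$, test projections $Q_\beta$ and unit vectors $\Phi_0$ such that
$$\Big\langle\Phi_0,\Big(\widehat H+\sum_\beta Q_\beta\Big)\Phi_0\Big\rangle\le\varepsilon N,\qquad 0<\varepsilon\to0.\tag{12}$$
Until the end of Section III, limits refer to this sequence and constants are uniform along it. We first replace $\Phi_0$ by an exact, reflection positive ground state of a slightly perturbed Hamiltonian.

Put $\lambda=\sqrt\varepsilon$ and $\kappa=\log(1/\varepsilon)$, so that $\lambda\kappa^s\to0$ for every $s$. For a core $B$, let $\Pi$ now denote the spectral projection of $\sum_{z\in B}h_z$ on $[0,\kappa]$. It has finite rank on $L^2(\mathbb R^B)$.

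Let $\mathcal K$ be the closure of the set of all $\Pi Q\Pi$, with $Q$ a test projection. This is a compact set of matrices between $0$ and $1$, invariant under complex conjugation and under reflections of the core. Let $E$ be the minimum, over all choices $A_\beta\in\mathcal K$, of the lowest eigenvalue of
$$\mathsf H=H+\lambda\sum_\beta A_\beta.\tag{13}$$
The minimum is attained, by compactness.

From (12) we have $\sum_x\langle h_x\rangle\le CN$ in the state $\Phi_0$. In any state,
$$\langle\Pi Q\Pi\rangle\le2\langle Q\rangle+2\langle1-\Pi\rangle,\qquad \langle1-\Pi\rangle\le\kappa^{-1}\sum_{z\in B}\langle h_z\rangle .$$
Using $\Phi_0$ as a trial vector, we find
$$E-E_0\le\varepsilon N+\lambda\,(2\varepsilon+C/\kappa)N=o(\lambda N).$$

Let $\Phi$ be a normalized ground state for a minimizing choice. Since $H\ge E_0$, we have $\sum_\beta\langle\Phi,A_\beta\Phi\rangle=o(N)$. Hence there is a cell, which we label $0$, with
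$$\langle\Phi,A_0\Phi\rangle\to0.\tag{14}$$

Translate this cell to $[0,\ell-1]^d$. Let $\Lambda_+=\{0\le z_1<L/2\}$, and let $\theta$ be the reflection $z_1\mapsto-1-z_1$. It exchanges $\Lambda_+$ with its complement and maps cells to cells. No cell is cut, because $2\ell$ divides $L$. Let $\partial$ be the union of the layers $z_1=0$ and $z_1=L/2-1$.

By means of $\theta$, regard wave functions as kernels of Hilbert-Schmidt operators on $L^2(\mathbb R^{\Lambda_+})$. Then
$$\mathsf H\Phi=(H_++\lambda W_1)\Phi+\Phi(H_++\lambda W_2)-\sum_{y\in\partial}\varphi_y\Phi\varphi_y .\tag{15}$$
Here $H_+$ collects the terms of $H$ inside $\Lambda_+$. Each of $W_1,W_2$ is a sum of elements of $\mathcal K$ over the cells of $\Lambda_+$.

Write $\Phi=\sum_ks_k|e_k\rangle\langle f_k|$, and put $\Phi_1=(\Phi\Phi^*)^{1/2}$ and $\Phi_2=(\Phi^*\Phi)^{1/2}$. As in Ref. [12],
$$\mathrm{Tr}\,\Phi^*\varphi_y\Phi\varphi_y=\sum_{k,l}s_ks_l\langle e_k,\varphi_ye_l\rangle\langle f_l,\varphi_yf_k\rangle\le\tfrac12\sum_{n=1,2}\mathrm{Tr}\,\Phi_n\varphi_y\Phi_n\varphi_y .$$
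The other terms in the energy depend only on $\Phi\Phi^*$ or on $\Phi^*\Phi$. Thus $E$ is at least the average of two energies: that of $\Phi_1$ with the perturbations $(W_1,W_1)$, and that of $\Phi_2$ with $(W_2,W_2)$. Both choices are admissible, so neither energy is below $E$. Both must then equal $E$.

From now on $\mathsf H$ denotes the operator with $(W_1,W_1)$, and $\Omega=\Phi_1$. We have shown that $\Omega$ is a normalized ground state of $\mathsf H$, with energy $E$, and that it is a *positive operator*. It also satisfies (14), because $\Omega\Omega^*=\Phi\Phi^*$.

### III.IV. Self-interacting fields: uniform moments

We use the standard global regularity of the anharmonic oscillator [17,18]. For $s\ge0$, the monomial $\varphi^k\pi^l$ maps $D(h^{s+k/p+l/2})$ continuously into $D(h^s)$. Moreover, $\bigcap_sD(h^s)$ is the Schwartz space, with its usual topology. In particular, since $p\ge4$,
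$$\|h^s\varphi\,\xi\|\le C_s\|h^{s+1/4}\xi\|.\tag{16}$$

Fix a site $x$. Let $\mathsf H'$ be the sum of the terms of $\mathsf H$ that do not involve $x$. A trial state with a fixed even Gaussian at $x$ gives $E\le\inf\operatorname{spec}\mathsf H'+c_0$, where $c_0$ is the mean of $h$ in that Gaussian. The operator $\Gamma=\mathsf H'-E+c_0$ is thus non-negative and commutes with $h_x$. The eigenvalue equation reads
$$(h_x+\Gamma)\Omega=\Big(c_0+1+\varphi_x\sum_{y\sim x}\varphi_y-\lambda A_\beta\Big)\Omega,$$
where the last term is present only if $x\in B_\beta$.

Put $M_s=\max_x\|h_x^s\Omega\|$. We have $\|h_x(h_x+\Gamma)^{-1}\|\le1$ and $\|h_x^sA_\beta\|\le\kappa^s$. By (16),
$$\|h_x^s\varphi_x\varphi_y\Omega\|\le C_s\|h_x^{s+1/4}h_y^{1/4}\Omega\|\le2C_sM_{s+1/2}.$$
Therefore
$$M_{s+1}\le C'_sM_{s+1/2}+\lambda\kappa^s.\tag{17}$$

As $M_{1/2}$ is finite, all the $M_s$ are finite, and $\Omega$ is a Schwartz function. Hölder's inequality gives $M_{s+1/2}\le M_{s+1}^{(2s+1)/(2s+2)}$. The exponent is less than one, so (17) bounds each $M_s$ uniformly along the sequence.

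Let $F$ be any fixed polynomial in the fields and momenta of finitely many sites. It is bounded by a product of powers of the $h_z$, and hence
$$\|F\Omega\|\le C_F,\qquad\lambda\|FA_\beta\Omega\|\le C_F\,\lambda\kappa^{s_F}\to0.\tag{18}$$

Finally, choose a test projection $Q$ in cell $0$ with $\|\Pi Q\Pi-A_0\|\to0$. The moment bounds imply $\|(1-\Pi)\Omega\|\to0$. Together with (14), this gives
$$\|Q\Omega\|\to0.\tag{19}$$

### III.V. Self-interacting fields: the contradiction

We shall show that (19) remains true when any power of the central field is inserted after $Q$, and that this is impossible.

Call $Z$ *local* if it is a uniformly bounded operator times a fixed polynomial, in that order, both supported in a fixed finite set. The bounded factor may vary along the sequence. Call a local $Z$ *null* if $\|Z\Omega\|\to0$.

For $X$ acting on $\Lambda_+$, let $X^\theta$ be the operator $\Phi\mapsto\Phi X^*$, which acts on the other half. Since $\Omega=\Omega^*$, we have $\|X^\theta\Omega\|=\|X\Omega\|$.

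Let $S$ be a fixed finite subset of the half-lattice $z_1\ge0$, regarded as a subset of $\Lambda_+$ for large $L$. Let $H_S$ be the sum of the terms of $H_+$ that involve a site of $S$. The terms of $H$ that involve $S\cup\theta S$ add up to the polynomial
$$D_S=H_S+H_S^\theta-\sum_{y\in S,\ y_1=0}\varphi_y\varphi_y^\theta.\tag{20}$$
Write $\mathsf H=D_S+\lambda W_S+\mathsf H_S$. Here $W_S$ contains the boundedly many $A_\beta$ whose cores meet $S\cup\theta S$, and $\mathsf H_S$ acts trivially on that set.

Null operators have two properties.

**(a)** *If $Z$ is null and $F$ is a polynomial with support disjoint from that of $Z$, then $FZ$ is null.*

Indeed, $\|FZ\Omega\|^2=\langle Z\Omega,ZF^*F\Omega\rangle\to0$ by (18).

**(b)** *If $Z$ is null and supported in $S\cup\theta S$, then $ZD_S$ is null.*

Let $S'$ consist of $S$ and its neighbours in the half-lattice. The polynomial $D_{S'}-D_S$ is supported outside $S\cup\theta S$. By (a), (18) and the eigenvalue equation,
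$$ZD_S\Omega=ZD_{S'}\Omega+o(1)=-(\mathsf H_{S'}-E)Z\Omega+o(1).$$
Now $\mathsf H_{S'}$ commutes with $ZD_S$. Taking the scalar product with the bounded vector $ZD_S\Omega$ and using the eigenvalue equation again, we get
$$\|ZD_S\Omega\|^2=\big\langle ZD_S(D_{S'}+\lambda W_{S'})\Omega,\ Z\Omega\big\rangle+o(1)\to0 .$$

Let $\mathcal J$ be the linear space of polynomials $F$ on the half-lattice for which $QF$ is null. By (19) it contains $1$. Take $F\in\mathcal J$, put $X=QF$, and let $S$ be any finite set containing $B_0$ and the support of $F$.

*First, $F\varphi_y\in\mathcal J$ whenever $y_1=0$.* We may suppose that $y\in S$. By (a), the operator $XX^\theta$ is null, and so are $XH_SX^\theta$ and $XX^\theta H_S^\theta$. Property (b) and eq. (20) then give
$$\Big\|\sum_{y\in S,\ y_1=0}(X\varphi_y)\,\Omega\,(X\varphi_y)^*\Big\|_2\to0,$$
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Every summand is a positive operator, so each tends to zero separately.

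Put $U=X\varphi_y\Omega^{1/2}$. It is a Hilbert-Schmidt operator, because $\Omega$ has a Schwartz kernel. The summand is $UU^*$, and
$$\|X\varphi_y\Omega\|_2^2=\mathrm{Tr}(U^*U\,\Omega)\le\|U^*U\|_2=\|UU^*\|_2\to0 .$$

*Second, $FH_S\in\mathcal J$.* By (b), $XD_S$ is null. By (a), $XH_S^\theta$ is null. By the preceding step and (a), so is each $X\varphi_y\varphi_y^\theta$. Only $XH_S$ remains in (20).

Consider now the algebra
$$\mathcal B=\{F':\ \mathcal JF'\subset\mathcal J\}.$$
It contains the fields of the layer $z_1=0$. It is also closed under $F'\mapsto[H_+,F']$. Indeed, for $F\in\mathcal J$ and $S$ large enough,
$$F[H_+,F']=(FH_S)F'-(FF')H_S\in\mathcal J .$$
But
$$[H_+,[H_+,\varphi_z]]=V'(\varphi_z)+2d\,\varphi_z-\sum_{z'\sim z,\ z'_1\ge0}\varphi_{z'}.$$
If $\mathcal B$ contains the fields of the layers $0,\dots,k$, this identity puts those of layer $k+1$ in $\mathcal B$ too. Thus all the fields belong to $\mathcal B$. For the centre $x$ of cell $0$ we conclude that
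$$\|Q\varphi_x^k\Omega\|\to0,\qquad k=0,\dots,\chi.\tag{21}$$

Let $\rho$ be the reduced density matrix of $\Omega$ on $B_0$. By the moment bounds, a fixed finite-rank projection carries at least half of its trace. Its largest eigenvalue is therefore at least some fixed $p_0>0$.

A corresponding unit eigenvector $\psi$ satisfies $p_0|\psi\rangle\langle\psi|\le\rho$, so these vectors are bounded in the Schwartz space. A subsequence converges there to a unit vector $\psi_\infty$. From (21),
$$\sum_{k=0}^\chi\|Q\varphi_x^k\psi_\infty\|^2\to0.\tag{22}$$

Fix $\eta$ with $\psi_\infty(\cdot,\eta)\neq0$. The $\chi+1$ functions $\varphi_x^k\psi_\infty(\cdot,\eta)$ are linearly independent, since a non-zero polynomial has finitely many roots. Their Gram matrix has a least eigenvalue $\gamma(\eta)>0$.

As $P(\eta)$ has rank at most $\chi$, it annihilates a combination of these functions whose coefficient vector has unit length. By the Cauchy-Schwarz inequality,
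$$\sum_{k=0}^\chi\|(1-P(\eta))\,\varphi_x^k\psi_\infty(\cdot,\eta)\|^2\ge\gamma(\eta).$$
The left-hand side of (22) is thus at least $\int\gamma(\eta)\,d\eta>0$, whatever $Q$ is. This contradiction proves E for every potential.

## IV. More on probabilities and on the continuum limit

A large mean energy does not by itself exclude a good approximation, since a small admixture of very energetic states could be responsible for it. We now rule this out, and then remove the cutoff.

### IV.I. The weight on the low-energy states

We deduce R1 from (7), assuming $\delta\le1$. The constants will depend on $V$ only through $\delta$ and $e_0$. Given $\Psi$ of the form B2, choose test projections $Q_\beta=1-P_\beta$ that annihilate it.

Let $k_\beta\ge0$ be the sum of the terms of (2) that involve a site of $B_\beta$. Put
$$\tilde k_\beta=k_\beta+\tfrac12\sum_y\pi_y^2,$$
where $y$ runs over the outer neighbours of $B_\beta$. Then $\sum_\beta\tilde k_\beta\le H$. With the fixed number $\kappa=\max(8,16e_0/\delta)$, define
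$$J_\beta=(1+k_\beta/\kappa)^{-1},\qquad G_\beta=J_\beta Q_\beta J_\beta-(1-J_\beta)-\frac\delta8,\qquad W=\sum_\beta G_\beta .$$
Each $G_\beta$ acts in its own cell and has norm at most $2$. It commutes with all the terms of $H$ not contained in $\tilde k_\beta$.

We need three properties of these operators, and drop the index $\beta$ where possible.

(i) If $Q\xi=0$, then $\|QJ\xi\|^2=\|Q(1-J)\xi\|^2\le\langle\xi,(1-J)\xi\rangle$. Hence $PGP\le-(\delta/8)P$. For $0<t\le\delta/64$ it follows that
$$Pe^{2tG}P\le(1-t\delta/4+16t^2)P\le P .$$
Taking the tensor product over the cells gives
$$\|e^{tW}\Psi\|\le\|\Psi\|.\tag{23}$$

(ii) The triangle inequality gives $JQJ\ge\frac12Q-(1-J)$, and $1-J\le k/\kappa$. Thus $G\ge\frac12Q-2k/\kappa-\delta/8$. By (7) and the choice of $\kappa$,
$$\widehat H+W\ge\tfrac14\widehat H+\tfrac14\delta N.\tag{24}$$

(iii) The operator $G$ is bounded in the norm $\|\xi\|_\beta=\|(1+\tilde k_\beta)^{1/2}\xi\|$, with a bound depending only on $\kappa,d,r$. To see this, note that $J$ commutes with $k$, that $\|k^{1/2}J\|\le\sqrt\kappa$, and that $Q$ commutes with $\pi_y$ for each outer neighbour $y$. If $z$ is the core site adjacent to $y$, then
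$$[\pi_y,J]=\frac i\kappa J(\varphi_y-\varphi_z)J .$$
This has norm at most $\sqrt{2/\kappa}$, because $(\varphi_y-\varphi_z)^2\le2k$.

By (iii), $e^{\pm sW}$ preserves the form domain of $H$, and $\|(e^{\pm sG_\beta}-1)\xi\|_\beta\le Cs\|\xi\|_\beta$ for $0\le s\le1$. In the matrix element of $\tilde k_\beta$ between $e^{-sW}\xi$ and $e^{sW}\xi$, the factors from the other cells cancel. In the remaining terms of $H$ all the factors cancel. Summing over the cells, we obtain, in the sense of forms,
$$\mathrm{Re}\langle e^{-sW}\xi,\widehat He^{sW}\xi\rangle\ge\langle\xi,\widehat H\xi\rangle-Cs\,\big\langle\xi,\big(\widehat H+(e_0+1)N\big)\xi\big\rangle.\tag{25}$$

Fix $0<t\le\delta/64$ such that $Ct(e_0+1)\le\delta/8$. For $\xi\in D(H)$ put $\xi_s=e^{-sW}e^{-s\widehat H}\xi$. Equations (24) and (25) give, for $0\le s\le t$,
$$\frac12\frac d{ds}\|\xi_s\|^2=-\langle\xi_s,W\xi_s\rangle-\mathrm{Re}\langle e^{-sW}\xi_s,\widehat He^{sW}\xi_s\rangle\le-\frac{\delta N}8\|\xi_s\|^2 .$$
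Hence $\|e^{-tW}e^{-t\widehat H}\|\le e^{-\delta tN/8}$. Taking the adjoint and using (23),
$$\|e^{-t\widehat H}\Psi\|=\|e^{-t\widehat H}e^{-tW}\,e^{tW}\Psi\|\le e^{-\delta tN/8}\|\Psi\| .$$
This proves R1, with $c=\delta t/8$.

### IV.II. The continuum limit

Let $H_a$ and $E_0(a)$ correspond to the potentials $V_a$ of R2, and let $H$ and $E_0$ correspond to $V$. One value of $e_0$ serves for all small $a$, so it is enough to make $\delta$ uniform.

If $\deg V_a\le\deg V$, then $|V_a-V|\le\epsilon_a(1+V)$ with $\epsilon_a\to0$. Consequently
$$H_a\ge(1-\epsilon_a)H-\epsilon_aN,\qquad E_0(a)\le E_0+o(1)\,N,\tag{26}$$
uniformly in $L$.

If $V=0$, the first inequality is immediate. For the second, use the free vacuum of mass $m$ as a trial state. In it the mean of $H$ is at most $E_0+mN/2$, and each field has variance at most $1/(2m)$. The mean of $V_a$ therefore tends to zero uniformly in $L$. We let first $a$ and then $m$ tend to zero.

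Combining (26) with (7) for $V$, we get
$$H_a-E_0(a)+\sum_\beta Q_\beta\ge\tfrac12\delta N$$
for all small $a$. This proves R2.

For example, the $\varphi^4$ theory at lattice spacing $a$ has, in lattice units,
$$V_a=g_a\varphi^4+\mu_a\varphi^2+\text{const},$$
where we choose the constant so that $\min V_a=0$. For $d=1,2$ one has $g_a\propto a^{3-d}$. The usual mass counterterms give $\mu_a=O(a^2|\log a|)$ and $\mu_a=O(a)$ respectively, so $V_a\to0$ at any physical coupling. For $d=3$, R2 applies whenever $(g_a,\mu_a)$ converges with $\lim g_a>0$. It also applies when both parameters tend to zero with $\mu_a\ge-Cg_a$.

The physical Hamiltonian is $H_a/a$, and a box of physical volume $\mathcal V$ has $N=\mathcal V/a^d$ sites. By (5), every state of the form B2 has an excess energy density of at least $c/(t\,a^{d+1})$. The probability that its physical energy lies within $\mathcal E$ of the vacuum energy is at most
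$$\exp\left(2ta\,\mathcal E-2c\,\mathcal V/a^d\right).\tag{27}$$

Hence these states become orthogonal to all states of bounded energy as the cutoff is removed.

## V. Final comments

Ref. [2] showed that some states of a field escape a description by one scalar wave function per point. We have shown that all low-energy states escape it, by an exponential margin and at any coupling. This remains so when the wave function has finitely many components, depends on finitely many derivatives, and is composed by any multilinear rule.

In particular, no lattice transcription of (1) with factors of fixed size and range converges to a state of finite energy. In Ref. [6] the free vacuum is obtained after replacing $m$ by $\sqrt{m^2-\nabla^2}$ in the local wave function, which makes each factor depend on the field at all distances. By (27), that step cannot be replaced by any expression of fixed finite order in the lattice derivatives.

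The result has definite limits. It concerns one scalar field with a lattice regularization. For interacting fields the constant $\delta$ is obtained by contradiction and is not explicit, and the exact rate is found only in the case R3. Descriptions in which $K$ or $r$ grows with the cutoff, or which use continuous auxiliary fields [19], are not excluded. It would be interesting to know the slowest growth of $K$ and $r$ that suffices for an interacting theory.
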